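\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\def\OPT{\textsf{OPT}}
\def\cost{\textsf{cost}}
\DeclareMathOperator{\spn}{span}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{On the approximability of stable matchings with ties under matroid constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matroid kernels generalize stable matchings to markets with capacities, common quotas and diversity constraints. When preferences contain ties, the best known approximation factor for a maximum cardinality kernel is $3/2$, even if the ties have size two or occur on one side only. We determine the optimal factors in the independence oracle model. For arbitrary matroids and ties of size at most $L$, we give a $(3L-2)/(2L-1)$-approximation algorithm. If one side has capacities and strict preferences, while the other has an arbitrary matroid and arbitrary ties, we give a $(1+1/e)$-approximation algorithm. In both cases, any smaller constant requires exponentially many oracle queries. We also show that for explicitly given matroids on both sides it is $\mathcal{NP}$-hard to achieve a constant below $3/2$, even with one-sided ties.
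\end{abstract}

\section{Introduction}

Many matching markets restrict the sets of contracts that may be signed: schools have quotas for types of students, and hospitals share regional caps. A standard model for such markets is the matroid kernel problem of Fleiner~\cite{Fleiner}. We are given a finite nonempty set $S$ of \emph{contracts}, and each \emph{side} $i\in\{1,2\}$ has a loopless matroid $M_i$ on $S$ and a weak order $\geq_i$ on $S$. We write $r_i$ and $\spn_i$ for rank and span in $M_i$, and $>_i$ and $\simeq_i$ for strict preference and indifference. The classes of $\simeq_i$ are the \emph{ties}. Unless stated otherwise, the matroids are given by independence oracles.

For $X\subseteq S$ and $f\in S$, let $X[\geq_i f]:=\{g\in X: g\geq_i f\}$, and define $X[>_i f]$ in the same way. The contract $f$ is \emph{$i$-dominated} by $X$ if $f\in\spn_i(X[\geq_i f])$. In particular, the members of $X$ are dominated on both sides. A \emph{kernel} is a set $X$, independent in both matroids, such that every contract is $1$-dominated or $2$-dominated by $X$. If a side consists of several agents, its matroid is the direct sum of their matroids and its order is the concatenation of their lists, so its ties are those of the individual lists. If every agent can sign just one contract, the kernels are the (weakly) stable matchings of a bipartite graph. We call this the \emph{marriage case}.

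Without ties, all kernels have the same size and one can be found in polynomial time~\cite{Fleiner}. With ties, finding a largest kernel is $\mathcal{NP}$-hard already in the marriage case~\cite{Manlove}. That case admits the approximation factor $3/2$~\cite{McDermid,Kiraly,Paluch}, which is optimal under the Small Set Expansion Hypothesis~\cite{DMM}. Factors below $33/29$ are $\mathcal{NP}$-hard, and factors below $4/3$ are hard under the Unique Games Conjecture~\cite{Yanagisawa}. (A proof of this conjecture has been announced~\cite{UG}; we do not use it.) Two restrictions of the marriage case are known to allow factors below $3/2$. For ties of size two, Chiang and Pashkovich~\cite{CP} used a local charging scheme to show that an algorithm of Huang and Kavitha~\cite{HK} achieves $4/3$. Koenemann, Pashkovich and Tofigzade~\cite{KPT} then obtained $(3L-2)/(2L-1)$ for ties of size at most $L$. For one-sided ties, Lam and Plaxton~\cite{LP} obtained $1+1/e$.

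The factor $3/2$ was extended to laminar matroids by Yokoi~\cite{Yokoi}, and to all matroids by Cs\'aji, Kir\'aly and Yokoi~\cite{CKY}. As far as we know, it has remained open whether short ties or one-sided ties allow a better factor under matroid constraints. Ties of size two are not covered even in the hospitals/residents problem, since splitting a hospital into single seats makes the ties grow with its capacity.

\subsection*{Our Contribution}

We answer both questions. For arbitrary matroids and ties of size at most $L$, we give a deterministic polynomial time algorithm with factor $(3L-2)/(2L-1)$ (Theorem~\ref{thm:bounded}). For every $L\geq 2$, any smaller constant requires exponentially many queries (Theorem~\ref{thm:bounded_lower}). This lower bound needs ties on one side only. Thus, unlike in the marriage case, one-sided ties alone do not help. The phenomenon persists without oracles: with one-sided ties and explicit matroids, every constant below $3/2$ is $\mathcal{NP}$-hard (Theorem~\ref{thm:np}).

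One-sided ties do help if the agents with strict preferences have no constraints other than their capacities, as in school choice and course allocation. For this setting we obtain the factor $1+1/e$, with an arbitrary matroid on the side with ties (Theorem~\ref{thm:onesided}). Again, any smaller constant requires exponentially many queries (Theorem~\ref{thm:onesided_lower}). The two query lower bounds are unconditional, but they say nothing about the marriage case.

Our starting point is the idea of~\cite{CP}: let accepted proposals generate charges, use the stability of an optimal solution to bound the total charge, and bound the cost locally from below. In~\cite{CP,KPT} the last step works with alternating paths, which are not available for general matroids. \emph{In our scheme for bounded ties, each single contract of the optimal solution has large cost.} Charges are transferred by one rank inequality (Lemma~\ref{lem:charging}), which also drives the algorithm for one-sided ties. The Appendix describes what we take from earlier work.

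\section{Algorithm for Ties of Bounded Size}\label{sec:alg_bounded}

Assume that every tie has size at most $L$, where $1\leq L\leq |S|$. We use three classical results.
\begin{enumerate}[label=(F\arabic*)]
\item If both orders are strict, then a kernel exists and can be found in polynomial time~\cite{Fleiner}.
\item Let $M$ be a matroid on $S$ with rank function $r$, and let $P$ be a finite set of copies of elements of $S$. The subsets of $P$ that contain at most $L\,r(T)$ copies of elements of $T$, for every $T\subseteq S$, are the independent sets of a matroid. Independence in this matroid can be tested in polynomial time. This is the matroid partition theorem~\cite[Chapter~42]{Schrijver}.
\item Every rational $x\geq 0$ with $x(T)\leq\min\{r_1(T),r_2(T)\}$ for all $T\subseteq S$ is a convex combination of incidence vectors of common independent sets~\cite[Chapter~41]{Schrijver}. Such a combination can be found in polynomial time~\cite[Section~6.5]{GLS}.
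\end{enumerate}

\subsubsection*{Proposals}
Every contract has $3L+4$ copies, called its \emph{proposals}: $L+1$ of \emph{type $1$}, $L+1$ of \emph{type $2$}, $L+1$ \emph{basic} ones, and one \emph{reserved} proposal. Basic and reserved proposals are called \emph{neutral}. Side $i$ ranks all proposals strictly, as follows.
\begin{itemize}
\item The proposals of type $3-i$ come after all others.
\item The other proposals are sorted by their contracts, according to $\geq_i$. Within one tie of $\geq_i$, the proposals of type $i$ come first, then the reserved ones, and then the basic ones.
\end{itemize}
All remaining choices are arbitrary.

\subsubsection*{Accepted and rejected proposals}
Let $N_i$ be the matroid on the proposals obtained from $M_i$ by (F2). Using (F1), we compute a kernel $K$ for $N_1$, $N_2$ and the two rankings. The proposals in $K$ are \emph{accepted}. Side $i$ \emph{rejects} a proposal if it is outside $K$ and is $i$-dominated by $K$. Thus every proposal is either accepted or rejected by at least one side. At most $L$ proposals of any contract are accepted. Hence every contract has a rejected proposal of type $1$, a rejected proposal of type $2$, and a rejected basic proposal.

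\subsubsection*{The output kernel}
Let $x_f$ be the number of accepted proposals of $f$, divided by $L$. By (F3), we can compute a distribution of a random common independent set $X$ with $\Pr[f\in X]=x_f$ for all $f\in S$. The algorithm outputs a largest set $X^*$ in the support of this distribution. All steps take polynomial time.

\section{Tight Analysis for Ties of Bounded Size}

Let $\OPT$ be a kernel of maximum cardinality. For the analysis, give each $f\in X$ a \emph{label}, chosen uniformly at random among the accepted proposals of $f$. Then every accepted proposal occurs as a label with probability exactly $1/L$. Below, ``always'' means with probability one.

\begin{lemma}\label{lem:transfer}
If side $i$ rejects a proposal $p$ of a contract $f$, then $f$ is always spanned in $M_i$ by the contracts of $X$ whose labels side $i$ ranks above $p$.
\end{lemma}
\begin{proof}
Let $K'$ be the set of accepted proposals that side $i$ ranks above $p$. In $N_i$, the set $K'$ is independent and $K'\cup\{p\}$ is dependent. So there is $T\subseteq S$ with $f\in T$ such that $K'$ contains exactly $L\,r_i(T)$ proposals of contracts in $T$. The contracts of $X\cap T$ with labels in $K'$ form an independent subset of $T$ of expected size $r_i(T)$. Therefore this subset is always a basis of $T$.
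\end{proof}

\begin{corollary}
The set $X$ is always a kernel. In particular, $X^*$ is a kernel.
\end{corollary}
\begin{proof}
Let $f\in S$. Some side $i$ rejects a basic proposal of $f$. Every proposal that side $i$ ranks above it belongs to a contract $g\geq_i f$. By Lemma~\ref{lem:transfer}, $f$ is $i$-dominated by $X$.
\end{proof}

\subsection{Inputs and Covered Contracts}

The next lemma holds for ties of any size.

\begin{lemma}\label{lem:charging}
Let $i\in\{1,2\}$, $R\subseteq\OPT$ and $Y,Z\subseteq S$ be such that $o\in\spn_i(Z\cup Y[>_i o])$ for every $o\in R$. Then
\[
|R|\leq |Z|+|\{f\in Y: f\text{ is not $i$-dominated by }\OPT\}|\,.
\]
\end{lemma}
\begin{proof}
Let $W$ be the union of the two sets on the right-hand side, and let $F:=\spn_i(W\cup(\OPT\setminus R))$. It suffices to show that $\OPT\subseteq F$, since then $|\OPT|\leq |W|+|\OPT|-|R|$.

Otherwise, let $o$ be a contract of $\OPT\setminus F$ that is most preferred by side $i$. Then $o\in R$ and $\OPT[>_i o]\subseteq F$. Every $f\in Y[>_i o]$ lies in $W$ or in $\spn_i(\OPT[\geq_i f])\subseteq\spn_i(\OPT[>_i o])$, and so it lies in $F$. Thus $Z\cup Y[>_i o]\subseteq F$, which gives $o\in F$, a contradiction.
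\end{proof}

Let $Z_i$ be the set of contracts of $X$ with labels of type $i$, and let $Y$ be the set of those with neutral labels. For $i=1,2$, a contract $f\in X$ is an \emph{$i$-input} in either of the following cases:
\begin{itemize}
\item $f\in Z_i$.
\item $f\in Y$ and $f$ is not $i$-dominated by $\OPT$.
\end{itemize}
A contract $f\in X$ is a \emph{$0$-input} if $f\in Y\cap\OPT$. For $i=1,2$, a contract $o\in\OPT$ is \emph{$i$-covered} if $o\in\spn_i(Z_i\cup Y[>_i o])$.

\begin{lemma}\label{lem:disjoint}
No contract is an $i$-input for two different values $i\in\{0,1,2\}$.
\end{lemma}
\begin{proof}
The sets $Z_1$, $Z_2$ and $Y$ are disjoint, so we only have to consider $f\in Y$. Since $\OPT$ is a kernel, it dominates $f$ on some side. Hence $f$ is not both a $1$-input and a $2$-input. If $f\in\OPT$, then $\OPT$ dominates $f$ on both sides, so $f$ is neither.
\end{proof}

\begin{corollary}\label{cor:total}
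The number of $0$-inputs, the number of $1$-covered contracts and the number of $2$-covered contracts add up to at most $|X|$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:charging}, there are at most as many $i$-covered contracts as $i$-inputs for $i=1,2$. Now apply Lemma~\ref{lem:disjoint}.
\end{proof}

\subsection{Cost}

For $o\in\OPT$, let
\begin{align*}
\alpha(o)&:=\Pr[o\text{ is a $0$-input}]+\Pr[o\text{ is $1$-covered}]+\Pr[o\text{ is $2$-covered}]\,,\\
\beta(o)&:=\Pr[o\in\spn_1(X)]+\Pr[o\in\spn_2(X)]\,,\\
\cost(o)&:=L\,\alpha(o)+(L-1)\,\beta(o)\,.
\end{align*}

\begin{lemma}\label{lem:total_cost}
We have $\sum_{o\in\OPT}\cost(o)\leq(3L-2)\,|X^*|$.
\end{lemma}
\begin{proof}
Corollary~\ref{cor:total} gives $\sum_o\alpha(o)\leq\mathbb{E}|X|\leq|X^*|$. Since $\OPT$ is independent in $M_i$, we have $|\OPT\cap\spn_i(X)|\leq|X|$ for $i=1,2$. Hence $\sum_o\beta(o)\leq 2|X^*|$.
\end{proof}

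\begin{lemma}\label{lem:local_cost}
For every $o\in\OPT$ we have $\cost(o)\geq 2L-1$.
\end{lemma}
\begin{proof}
We distinguish three cases.
\begin{enumerate}[label=\roman*.]
\item For some $i$, side $i$ rejects a proposal of $o$ of type $i$.
\item Case (i) does not hold, and the reserved proposal of $o$ is accepted.
\item Case (i) does not hold, and some side $i$ rejects the reserved proposal of $o$.
\end{enumerate}

In Case (i), every proposal that side $i$ ranks above the rejected one either has type $i$ or is a neutral proposal of a contract $f>_i o$. By Lemma~\ref{lem:transfer}, $o$ is always $i$-covered, and so it always lies in $\spn_i(X)$. Thus $\cost(o)\geq L+(L-1)$.

In the other two cases, side $1$ rejects a proposal of $o$ of type $2$, and side $2$ rejects one of type $1$. Lemma~\ref{lem:transfer} gives $\beta(o)=2$, so it suffices to show $\alpha(o)\geq 1/L$.

In Case (ii), the reserved proposal of $o$ is a label with probability $1/L$. When this happens, $o$ is a $0$-input.

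In Case (iii), there are at most $L-1$ contracts $f\neq o$ with $f\simeq_i o$, and each has one reserved proposal. With probability at least $1-(L-1)/L=1/L$, none of these proposals is a label. When this happens, every label that side $i$ ranks above the reserved proposal of $o$ either has type $i$ or is a neutral proposal of a contract $f>_i o$. By Lemma~\ref{lem:transfer}, $o$ is then $i$-covered.
\end{proof}

Lemmas~\ref{lem:total_cost} and~\ref{lem:local_cost} together give our first theorem.

\begin{theorem}\label{thm:bounded}
For arbitrary matroids and ties of size at most $L$, the algorithm of Section~\ref{sec:alg_bounded} finds in polynomial time a kernel $X^*$ with $|\OPT|/|X^*|\leq(3L-2)/(2L-1)$.
\end{theorem}

\subsection{Lower Bounds}

In the query lower bounds, a \emph{$\rho$-approximation algorithm} may be randomized. On every instance it has to return, with probability at least $2/3$, a kernel of size at least $|\OPT|/\rho$. Queries are counted in the worst case.

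\begin{remark}\label{rem:hiding}
Let an instance $\mathcal I$ and a random instance $\mathcal I'$ differ only in one of the matroids. Suppose that all kernels of $\mathcal I$ have size at most $s$, while $\mathcal I'$ always has a kernel of size greater than $\rho s$. Suppose also that each fixed query gets different answers in the two instances with probability at most $\eta$. Then a $\rho$-approximation algorithm needs at least $1/(3\eta)$ queries.
\end{remark}
\begin{proof}
Consider an algorithm with at most $q$ queries. For each fixed choice of its random bits, its runs on $\mathcal I$ and $\mathcal I'$ differ with probability at most $q\eta$. Its output has size at most $s$ with probability at least $2/3$ on $\mathcal I$, and with probability at most $1/3$ on $\mathcal I'$. Hence $q\eta\geq 1/3$.
\end{proof}

The next two theorems use the same \emph{frame}, with parameters $k$ and $m$. The set $S$ is the disjoint union of
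\[
F=F_1\cup\dots\cup F_k,\quad B=\{b_1,\dots,b_m\},\quad C=\{c_1,\dots,c_m\},\quad D=\{d_1,\dots,d_m\},
\]
where the $F_j$ are disjoint and nonempty. The matroid $M_2$ allows one contract from each of the classes $F_j$, $\{b_t,d_t\}$ and $\{c_t\}$. The sets $F_j$ are ties of side $2$, there are no other nontrivial ties, and $b_t>_2d_t$. Side $1$ has a strict order that lists $F$ first, then $B$, then $C$, and then $D$. Only $M_1$ and the sets $F_j$ remain to be chosen. Two properties are immediate.
\begin{enumerate}[label=(P\arabic*)]
\item If a kernel does not contain $b_t$, then it $1$-dominates $b_t$.
\item Let $H$ consist of one contract from each $F_j$. If $H\cup C\cup D$ is independent in $M_1$ and $B\subseteq\spn_1(H)$, then $H\cup C\cup D$ is a kernel of size $k+2m$.
\end{enumerate}

\begin{theorem}\label{thm:bounded_lower}
Fix $L\geq 2$ and $\rho<(3L-2)/(2L-1)$. Every $\rho$-approximation algorithm for ties of size at most $L$ needs $2^{\Omega(|S|)}$ queries. This holds even if $\geq_1$ is strict, $M_1$ is laminar and $M_2$ is a partition matroid.
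\end{theorem}
\begin{proof}
Use the frame with $|F_j|=L$ and $m=\lfloor(1-1/L-\delta)k\rfloor$. We fix $\delta>0$ so small that $m\geq1$ and $k+2m>\rho(k+m)$ for all large $k$.

In $\mathcal I$, a set $Q$ is independent in $M_1$ if $|Q\setminus D|\leq k+m$. Let $X$ be a kernel of $\mathcal I$. If $X$ misses some class $F_j$ or some $b_t$, then $|X\cap(F\cup B)|<k+m$, and the missed contracts are dominated on neither side. Hence $X$ meets every $F_j$ and contains $B$. It is then disjoint from $C$ and $D$, so $|X|=k+m$.

To get $\mathcal I'$, form $H$ by choosing one contract from each $F_j$, uniformly and independently. Add to $M_1$ the constraint $|Q\cap(H\cup B)|\leq k$. This gives a laminar matroid, and by (P2) there is a kernel of size $k+2m$.

A query $Q$ distinguishes the instances only if $|Q\setminus D|\leq k+m$ and $|Q\cap(H\cup B)|>k$. Under the first condition,
\[
\mathbb E\,|Q\cap(H\cup B)|\leq|Q\cap B|+\frac{k+m-|Q\cap B|}{L}\leq m+\frac kL\leq(1-\delta)k\,.
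\]
Moreover, $|Q\cap H|$ is a sum of $k$ independent $0/1$ variables. By Hoeffding's inequality~\cite{Hoeffding}, Remark~\ref{rem:hiding} applies with $\eta=\exp(-2\delta^2k)$. Since $|S|\leq(L+3)k$, the theorem follows.
\end{proof}

For explicit matroids we use the hardness of regular Label Cover, which follows from the PCP theorem and parallel repetition~\cite{Raz}; see~\cite[Section~16.4]{WS}. It states that for every $\gamma>0$ there are a degree $\Delta$ and an alphabet $\Sigma$ for which the following is $\mathcal{NP}$-hard. Given a $\Delta$-regular bipartite multigraph on a node set $V$, with a binary relation on $\Sigma$ for each edge, distinguish whether some assignment $V\to\Sigma$ satisfies all edges or every assignment satisfies at most a $\gamma$ fraction of them.

\begin{theorem}\label{thm:np}
For every constant $\rho<3/2$, it is $\mathcal{NP}$-hard to approximate the maximum size of a kernel within $\rho$. This holds even if $\geq_1$ is strict, $M_2$ is a partition matroid, and $M_1$ is the direct sum of a free matroid and a truncated transversal matroid, all given explicitly.
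\end{theorem}
\begin{proof}
Choose an integer $\kappa\geq2$ with $(3\kappa-2)/(2\kappa)>\rho$, and take a Label Cover instance for $\gamma=1/(32\kappa^5)$. Let $n=|V|$, $k=\kappa n$ and $m=k-n$. In the frame, we let each node $v$ be the \emph{centre} of $\kappa$ of the classes $F_j$. Each of them has one contract for every assignment to $v$ and its neighbours that satisfies all edges at $v$. We may assume that such assignments exist, since otherwise the instance is not satisfiable.

There are three kinds of \emph{slots}: the pairs in $V\times\Sigma$, a set of $m$ common slots, and a private slot for each $c_t$. A contract of $F$ is adjacent to all pairs $(v,\sigma)$ of its assignment and to all common slots. Each $b_t$ is adjacent to the common slots, and each $c_t$ to its private slot. A set $Q$ is independent in $M_1$ if $|Q\setminus D|\leq k+m$ and $Q\setminus D$ can be matched into the slots. The construction has polynomial size.

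Suppose that an assignment $\sigma$ satisfies all edges. Let $H$ contain, from each $F_j$, the contract that agrees with $\sigma$. For every $v$, match one contract of $H$ with centre $v$ to $(v,\sigma(v))$, and match the other $m$ contracts of $H$ to the common slots. Thus $H\cup C\cup D$ is independent in $M_1$. The set $H\cup B$ is adjacent to only $n+m=|H|$ slots, so $B\subseteq\spn_1(H)$. By (P2), there is a kernel of size $(3\kappa-2)n$.

Now suppose that every assignment satisfies at most a $\gamma$ fraction of the edges. Let $X$ be a kernel and let $P:=X\cap F$. We claim that all but at most $n$ contracts of $P$ can be matched into $V\times\Sigma$. Otherwise, by Hall's theorem, some $P'\subseteq P$ has a neighbourhood $\Gamma$ in $V\times\Sigma$ with $|\Gamma|<|P'|-n$. Then $|P'|>n$ and $|\Gamma|<\kappa n$. Call $\{\sigma:(v,\sigma)\in\Gamma\}$ the list of $v$. The contracts of $P'$ have more than $n/\kappa$ distinct centres. So for more than a $1/\kappa$ fraction of the edges, the lists of the two ends contain a satisfying pair. Fewer than $n/(4\kappa)$ nodes have lists longer than $4\kappa^2$, and these nodes meet less than a $1/(2\kappa)$ fraction of the edges. Choosing a random symbol from each nonempty list therefore satisfies, in expectation, more than a $\frac1{2\kappa}\cdot\frac1{16\kappa^4}=\gamma$ fraction of the edges. This contradiction proves the claim.

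Matching $B$ to the common slots, we get $r_1(P\cup B)\geq|P|-n+m$. By (P1), the set $P\cup(X\cap B)$ spans $B$ in $M_1$, so $r_1(P\cup B)=|P|+|X\cap B|$. Hence $|X\cap B|\geq m-n$, and so $|X\cap D|\leq n$. It follows that $|X|\leq k+m+n=2\kappa n$.
\end{proof}

\section{Algorithm for One-Sided Ties}\label{sec:alg_onesided}

From now on, side $1$ consists of \emph{students}. The set $S$ is partitioned into sets $S_a$, one for each student $a$. Student $a$ ranks $S_a$ strictly and may sign any $q_a$ of these contracts, where $1\leq q_a\leq|S_a|$. The matroid $M_2$ and the weak order $\geq_2$ are arbitrary.

\begin{remark}\label{rem:cloning}
We may assume that $q_a=1$ for every student $a$.
\end{remark}
\begin{proof}
Replace $a$ by $q_a$ clones of capacity one, and give each clone its own copy of the list of $a$. Make the copies of a contract parallel in $M_2$ and tied in $\geq_2$.

A kernel of the new instance projects to a common independent set $X$ of the same size. If $f\in S_a$ is not $2$-dominated by $X$, then every copy of $f$ is $1$-dominated. So every clone of $a$ holds a better contract, and $f$ is $1$-dominated by $X$.

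Conversely, take a kernel of the original instance and give the contracts of each student to distinct clones. If $f\in S_a$ is $2$-dominated, then so are all its copies. Otherwise $a$ holds $q_a$ better contracts, and all copies of $f$ are $1$-dominated.
\end{proof}

Let $n:=|S|$ and $N:=33n^3$. The algorithm maintains a vector of \emph{delays} $u\in\{0,1/N,\dots,1\}^S$, initially zero. It performs $nN^2$ rounds. Each round computes a kernel and then updates the delays.

\subsubsection*{Proposals}
For $f\in S_a$, let $\bar u_f:=\max\{u_g: g\in S_a,\ g\geq_1f\}$. The proposals of $f$ are the pairs $(f,t)$ with $t\in\{1/N,2/N,\dots,1\}$ and $t\geq\bar u_f$.

Each student may hold one proposal. The student prefers smaller $t$ and, for equal $t$, the better contract. The matroid of side $2$ is obtained from $M_2$ by replacing each contract by its proposals, as parallel elements. Side $2$ sorts the proposals according to $\geq_2$, prefers larger $t$ within a tie, and makes the remaining choices arbitrarily.

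Using (F1), we compute a kernel of this instance and let $X$ be the set of its contracts. If student $a$ holds a proposal $(f,t)$, then $a$ is \emph{matched}, and we set $t_a:=t$ and $c_a:=1-t_a+1/N\in(0,1]$.

\subsubsection*{Weights and cost functions}
The \emph{weight} of $f\in S_a$ is
\[
w_f:=\begin{cases}c_a/\max\{c_a,\,1-\bar u_f\}&\text{if $a$ is matched,}\\ 0&\text{otherwise.}\end{cases}
\]
Let $C:=X\cup\{f\in S:w_f<1\}$. We build a basis $Y$ of $C$ in $M_2$ greedily, scanning the ties of $\geq_2$ from best to worst, and each tie by nondecreasing weight.

For $s\in(0,1]$, let $Z_s:=\{g\in Y:w_g<s\}$ and $U_s:=Y\setminus Z_s$. Let $D_s$ contain, for every student who has a contract of weight at least $s$, the best such contract of this student. For $v\in[0,1]^S$, define
\[
\cost_s(v):=|Z_s|+\sum_{g\in U_s}v_g+\sum_{g\in D_s}(1-v_g)\,.
\]

\subsubsection*{The update and the output kernel}
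We choose $s$ minimizing $\cost_s(u)$. It is enough to try $s=1$ and the positive weights. Let $h$ be the incidence vector of $U_s$ minus that of $D_s$. We replace $u$ by $u+h/N$ and truncate every coordinate to $[0,1]$. This ends the round.

The output $X^*$ is a largest set $X$ over all rounds. The running time is polynomial.

\section{Tight Analysis for One-Sided Ties}

\subsection{A Single Round}

Fix a round, and let $u$ be the vector of delays at its beginning.

\begin{lemma}
The set $X$ is a kernel.
\end{lemma}
\begin{proof}
Clearly, $X$ is independent in both matroids. Suppose that $f\in S_a$ is not $1$-dominated by $X$. If $a$ is unmatched, then the proposal $(f,1)$ is not $1$-dominated. Otherwise $a$ holds $(g,t_a)$ with $f>_1g$. Then $\bar u_f\leq\bar u_g\leq t_a$, so $(f,t_a)$ is a proposal, and it is not $1$-dominated. In both cases a proposal of $f$ is $2$-dominated, and hence $f$ is $2$-dominated by $X$.
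\end{proof}

For a matched student $a$ and $f\in S_a$, we have $w_f<1$ if and only if $\bar u_f<t_a-1/N$. Define the \emph{priority} of $f\in C\cap S_a$ as
\[
\pi_f:=\begin{cases}t_a&\text{if }f\in X,\\ t_a-1/N&\text{if $f\notin X$ and $a$ is matched,}\\ 1&\text{if $a$ is unmatched.}\end{cases}
\]

\begin{lemma}\label{lem:priority}
We have $|Y|=|X|$ and $\sum_{g\in Y}\pi_g\leq\sum_{g\in X}\pi_g$.
\end{lemma}
\begin{proof}
For $f\in C\setminus X$, the pair $(f,\pi_f)$ is a proposal that is not $1$-dominated. So it is $2$-dominated, which gives
\begin{equation}\label{eq:span}
f\in\spn_2\bigl(X[>_2f]\cup\{g\in X:g\simeq_2f,\ \pi_g\geq\pi_f\}\bigr)\,.
\end{equation}
This holds trivially for $f\in X$ as well.

Let $T$ be a tie of $\geq_2$, and let $C'$ be the set of contracts of $C$ in better ties. By~\eqref{eq:span} and by the greedy rule, each of $X$ and $Y$ contains a basis of $C'$ and a basis of $C'\cup(C\cap T)$. Hence $X\cap T$ and $Y\cap T$ are bases of $C\cap T$ in the contraction $M_2/C'$, and they have the same size. By~\eqref{eq:span}, for every $\theta$ the contracts of $X\cap T$ with priority at least $\theta$ span, in $M_2/C'$, all contracts of $C\cap T$ with priority at least $\theta$. So $Y\cap T$ has at most as many such contracts as $X\cap T$. Integrating over $\theta\in[0,1]$ and summing over $T$ finishes the proof.
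\end{proof}

Define $u^*\in\{0,1\}^S$ as follows: for $f\in S_a$, let $u^*_f=1$ if $\OPT$ gives $a$ a contract strictly better than $f$, and let $u^*_f=0$ otherwise. The next two lemmas show that the cost is large at $u^*$ and small at $u$.

\begin{lemma}\label{lem:cost_opt}
For every $s\in(0,1]$ we have $\cost_s(u^*)\geq|\OPT|$.
\end{lemma}
\begin{proof}
Let $R:=\{o\in\OPT:w_o<s\}$, and note that $R\subseteq C$. By the greedy rule, each $o\in R$ is spanned in $M_2$ by $Y[>_2o]$ together with the contracts of $Y$ of weight at most $w_o$. Hence $o\in\spn_2(Z_s\cup U_s[>_2o])$. If $g\in U_s$ is not $2$-dominated by $\OPT$, then $g\notin\OPT$ and $g$ is $1$-dominated by $\OPT$, so $u^*_g=1$. Thus Lemma~\ref{lem:charging} gives
\[
|R|\leq|Z_s|+\sum_{g\in U_s}u^*_g\,.
\]
For $o\in\OPT\setminus R$, the student of $o$ has a contract $g\in D_s$ with $g\geq_1o$, and then $u^*_g=0$. Distinct contracts of $\OPT$ belong to distinct students, so $|\OPT\setminus R|\leq\sum_{g\in D_s}(1-u^*_g)$.
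\end{proof}

\begin{lemma}\label{lem:cost_u}
For some $s\in(0,1]$ we have $\cost_s(u)\leq(1+1/e+1/N)\,|X|$.
\end{lemma}
\begin{proof}
Choose $s\in(0,1]$ uniformly at random. The expected contribution of $g\in Y\cap S_a$ to the first two terms of $\cost_s(u)$ is $1-w_g(1-u_g)$. This is at most $\pi_g$ in each of the three possible cases.
\begin{enumerate}[label=\roman*.]
\item If $a$ is unmatched, then $\pi_g=1$.
\item If $a$ is matched and $w_g<1$, then $w_g(1-u_g)\geq w_g(1-\bar u_g)=c_a$. The contribution is at most $1-c_a=t_a-1/N\leq\pi_g$.
\item If $w_g=1$, then $g\in X$. The contribution is $u_g\leq t_a=\pi_g$.
\end{enumerate}
By Lemma~\ref{lem:priority}, the expected sum of the first two terms is at most the sum of $t_a$ over the matched students.

Only matched students have contracts in $D_s$. Let $g\in D_s\cap S_a$. Then $u_g=\bar u_g$, since otherwise a better contract of $a$ would have the same value of $\bar u$, and hence the same weight. Now $w_g\geq s$ gives $1-u_g\leq c_a/s$. So the expected contribution of $a$ to the last term is at most
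\[
\int_0^1\min\{1,c_a/s\}\,ds=c_a+c_a\ln(1/c_a)\leq c_a+1/e\,.
\]
There are $|X|$ matched students, and $t_a+c_a=1+1/N$ for each of them. The lemma follows.
\end{proof}

\subsection{The Approximation Factor}

\begin{lemma}\label{lem:some_round}
In some round we have $|\OPT|\leq(1+1/e+3/N)\,|X|$.
\end{lemma}
\begin{proof}
Consider a round in which the inequality fails. By Lemmas~\ref{lem:cost_opt} and~\ref{lem:cost_u}, the chosen $s$ satisfies
\[
\langle h,u^*-u\rangle=\cost_s(u^*)-\cost_s(u)>2|X|/N\,.
\]
Also, $\|h\|^2\leq|U_s|+|D_s|\leq2|X|$. Since the matroids are loopless, $|X|\geq1$. Hence
\[
\|u+h/N-u^*\|^2\leq\|u-u^*\|^2-\frac{4|X|}{N^2}+\frac{2|X|}{N^2}\leq\|u-u^*\|^2-\frac2{N^2}\,.
\]
Truncation to $[0,1]$ does not increase the distance to $u^*$. Initially $\|u-u^*\|^2\leq n$, so the inequality cannot fail in all $nN^2$ rounds.
\end{proof}

The term $3/N$ can be removed because $e$ is not too close to any fraction.

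\begin{remark}\label{rem:euler}
For all integers $p$ and $q\geq1$ we have $|qe-p|\geq1/(4q^2)$.
\end{remark}
\begin{proof}
We use standard facts on continued fractions, and we may assume that $p$ and $q$ are coprime. If $p/q$ is not a convergent of $e$, then $|qe-p|\geq1/(2q)$. If it is the $j$-th convergent, then $j\leq q$ and $|qe-p|>1/((a_{j+1}+2)q)$, where $a_{j+1}$ is the next partial quotient. Euler's expansion $e=[2;1,2,1,1,4,1,1,6,\dots]$ gives $a_{j+1}\leq j+1$, so $a_{j+1}+2\leq4q$.
\end{proof}

\begin{theorem}\label{thm:onesided}
Suppose that $M_1$ is a partition matroid with arbitrary capacities and $\geq_1$ is strict, while $M_2$ and $\geq_2$ are arbitrary. Then the algorithm of Section~\ref{sec:alg_onesided} finds in polynomial time a kernel $X^*$ with $|\OPT|/|X^*|\leq1+1/e$.
\end{theorem}
\begin{proof}
Let $q:=|\OPT|-|X^*|$ and suppose that $q>|X^*|/e$. Then $1\leq q\leq n$, and Lemma~\ref{lem:some_round} gives
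\[
0<qe-|X^*|\leq\frac{3en}{N}=\frac{e}{11n^2}<\frac1{4q^2}\,,
\]
contradicting Remark~\ref{rem:euler}.
\end{proof}

We finish by showing that this factor is optimal.

\begin{theorem}\label{thm:onesided_lower}
Fix $\rho<1+1/e$. In the setting of Theorem~\ref{thm:onesided}, every $\rho$-approximation algorithm needs $2^{\Omega(|S|)}$ queries. This holds even if all students have capacity one and $M_2$ is laminar.
\end{theorem}
\begin{proof}
Fix an integer $k$ and $\delta>0$ with $1+(1-1/k)^k-k\delta>\rho$. The instance $\mathcal I$ has schools $1,\dots,k$, each of capacity $c$, and $m=kc$ \emph{regular} students. Each regular student ranks the schools in the order $1,\dots,k$, followed by a private outside option, which is a contract unconstrained in $M_2$. Every school also has $c$ \emph{local} students, who apply only there. The list of a school consists of two ties, with the regular students above the local ones.

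Suppose that in a kernel of $\mathcal I$, school $j$ has fewer than $c$ regular students. Then no unsigned contract between $j$ and a regular student is $2$-dominated, so all regular students attend the schools $1,\dots,j$. But these schools hold fewer than $m$ regular students, a contradiction. Thus the regular students fill all schools, and every kernel has size $m$.

Let $m_1:=m$, and for $j=1,\dots,k$ let
\[
\ell_j:=\min\{c,\lceil m_j/k+\delta m\rceil\}\,,\qquad m_{j+1}:=m_j-\ell_j\geq0\,.
\]
Order the regular students uniformly at random, and let $A_j$ be the set of the last $m_j$ of them. The instance $\mathcal I'$ has the additional constraint that each school $j$ admits at most $\ell_j$ students from $A_j$.

In $\mathcal I'$, assign $A_j\setminus A_{j+1}$ to school $j$ and fill its remaining seats with local students. Give the students in $A_{k+1}$ their outside options. A regular student who prefers school $j$ to this assignment belongs to $A_j$, and the quota $\ell_j$ is filled by students of the same tie. Every school is full, so the contracts of local students are $2$-dominated too. Thus we have a kernel of size $m+m_{k+1}$. From $m_{j+1}\geq(1-1/k)m_j-\delta m-1$ we get
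\[
m_{k+1}\geq(1-1/k)^km-k(\delta m+1)\,,
\]
so this size exceeds $\rho m$ for large $c$.

A query distinguishes the instances only if, for some school $j$ with $\ell_j<c$, it contains at most $c$ contracts of $j$, and more than $\ell_j\geq m_j/k+\delta m$ of them belong to students in $A_j$. For a fixed set of at most $c$ contracts of $j$, the number belonging to students in $A_j$ is hypergeometric with mean at most $cm_j/m=m_j/k$. By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}, Remark~\ref{rem:hiding} applies with $\eta=k\exp(-2\delta^2m)$. Since $|S|=(k+2)m$, the theorem follows.
\end{proof}

\section*{Appendix}

\subsection*{Comparison with Earlier Work}

\subsubsection*{Proposals}
Letting each agent hold several proposals and rounding the outcome is due to Huang and Kavitha~\cite{HK}, and $L$ proposals per agent are used in~\cite{KPT}. The copies of type $1$, the copies of type $2$ and the basic copies, together with their ranking, come from~\cite{Yokoi,CKY}, where they encode the promotions of Kir\'aly~\cite{Kiraly}. We combine the two constructions through matroid union and add the reserved proposal. It does the work of the forward step and of the special rejection rule in~\cite{HK,KPT}, which spread the accepted proposals over a tie.

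\subsubsection*{Charges}
Lemma~\ref{lem:disjoint} plays the role of the lemma in~\cite{CP} that excludes an edge being a bad input and a bad output at once. The costs in~\cite{CP,KPT} are bounded on connected components of the union of two matchings, and the augmenting paths need a long case analysis. Lemma~\ref{lem:local_cost} treats one contract at a time, so it also gives a short proof of the result of~\cite{KPT}. Lemma~\ref{lem:charging} is related to the exchange theorem for ordered matroids in~\cite{CKY}. That theorem pairs the elements of two bases, whereas we only count, and this allows us to average over a random kernel.

\subsubsection*{Delays}
Breaking ties by priorities that grow in small steps is taken from Lam and Plaxton~\cite{LP}, who build on~\cite{IMY}. There the process is guided by an optimal solution of the linear programming relaxation of the marriage case. We use no such relaxation. Each round produces its own valid inequality (Lemma~\ref{lem:cost_opt}), and the delays are corrected by the standard projected gradient step, as in~\cite{Zinkevich}.

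\subsubsection*{Lower Bounds}
Hiding a random set of small rank from an oracle is a known technique in submodular optimization~\cite{GHIM,SF}. The nested random sets in Theorem~\ref{thm:onesided_lower} resemble the hard instance for online matching~\cite{KVV}. The constants $(3L-2)/(2L-1)$ and $1+1/e$ appear in~\cite{IMY} as lower bounds on integrality gaps in the marriage case. Under matroid constraints, Theorems~\ref{thm:bounded_lower} and~\ref{thm:onesided_lower} show that the same constants limit every algorithm with subexponentially many queries.

\end{document}
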